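# A change-of-basis proof of the Speyer–Williams theorem on the positive tropical Grassmannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Speyer and Williams parametrized the positive Grassmannian and its tropicalization by the regions of a grid, and identified the resulting fan for $Gr_{2,n}$, $Gr_{3,6}$ and $Gr_{3,7}$. We derive the parametrization from one observation: the weights in each column of the grid are the coordinates of the next column of the matrix in a moving basis, and Cramer's rule shows that these coordinates are positive. We then obtain all three fan descriptions. The last two, originally found by computer, are proved by hand.

## 1. Statements and earlier work

Fix $1\le k<n$. The *web* is a grid with rows $1,\dots,k$ from top to bottom and columns $k+1,\dots,n$ from right to left. Its edges point left and down. Source $i$ lies at the right end of row $i$, and sink $j$ at the bottom of column $j$.

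The region just below row $i$ and just right of column $j$ carries a variable $x_{ij}$. It is *outer* if $i=k$ or $j=k+1$. The other $d=(k-1)(n-k-1)$ regions are *inner*. The weight of a path is the product of the variables below it.

For a $k$-subset $K\subseteq[n]$, let $P_K(x)$ be the total weight of the vertex-disjoint path families from $[k]\setminus K$ to $K\setminus[k]$. At least one family exists, formed by nested hooks.

A *positive part* of a field is a nonempty set $\mathcal P$ of nonzero elements closed under addition, multiplication and division. Examples are $\mathbb R_{>0}$ and the set $\mathcal R^+$ of complex Puiseux series with positive real leading coefficient. Let $Gr_{k,n}(\mathcal P)$ be the set of points having a Plücker vector $(\Delta_K)$ with all entries in $\mathcal P$.

The set $\operatorname{Trop}^+Gr_{k,n}$ is the closure of the set of valuations of Plücker vectors with entries in $\mathcal R^+$. Let $L$ be the $n$-dimensional space of vectors $(\sum_{a\in K}\lambda_a)_K$.

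Set the outer variables to $1$. For $\xi\in\mathbb R^d$, let $\Theta_K(\xi)$ be the minimum of $\langle b,\xi\rangle$ over the monomials $x^b$ of $P_K$. The fan $F_{k,n}$ has as its maximal cones the domains of linearity of $\Theta=(\Theta_K)$. Two points lie in the relative interior of the same cone exactly when the same monomials are minimal at both.

The following two theorems are the main results of [SW].

**Theorem 1 (the parametrization).**

1. For every positive part $\mathcal P$, the map $x\mapsto(P_K(x))$ is a bijection $\mathcal P^{k(n-k)}\to Gr_{k,n}(\mathcal P)$. Its inverse is given by Laurent monomials in the Plücker coordinates.
2. The inner variables give a bijection $\mathcal P^d\to Gr_{k,n}(\mathcal P)/\mathcal P^n$, where $\mathcal P^n$ scales columns.
3. The map $\Theta$ induces a bijection $\mathbb R^d\to\operatorname{Trop}^+Gr_{k,n}/L$, whose inverse is the restriction of a linear map.

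As in [SW], we use $\Theta$ to regard $F_{k,n}$ as the fan structure on $\operatorname{Trop}^+Gr_{k,n}/L$.

**Theorem 2 (the fans).**

1. $F_{2,n}$ is the Stanley–Pitman fan. Its cones correspond to the noncrossing sets of diagonals of an $n$-gon, so it is dual to the associahedron.
2. Refining $F_{3,6}$ and $F_{3,7}$ by the tropicalizations of $2$, respectively $14$, quadratic expressions in Plücker coordinates gives fans isomorphic to the normal fans of the $D_4$ and $E_6$ associahedra. No rays are added.
3. $F_{3,6}$ has $f$-vector $(16,66,98,48)$. Two maximal cones are cones over bipyramids and the rest are simplicial. $F_{3,7}$ has $f$-vector $(42,392,1463,2583,2163,693)$. It has $595,63,28,7$ maximal cones with $6,7,8,9$ rays respectively.

### Earlier proofs

The shortest proof of Theorem 1 that I know is in [SW], and builds on Postnikov [Po1]. It applies Gessel–Viennot cancellation [GV] and proposes an inverse made of ratios of six minors. It checks this formula by comparing six path families. It then proves the proposed inverse injective, using a lemma that recovers a matrix from its initial minors. This parametrization, or a variant, is still the one used in [SW2] and [EL]. Other approaches prove more general statements, using Le-diagrams [Po1, Ta], tropical flows [DKK], or positroids and bridge reduction [ALS].

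In [SW], Theorem 2(1) is deduced from a theorem and a lemma of Pitman and Stanley [PS]. It also follows from Postnikov's Minkowski-sum description of the associahedron [Po2].

Parts (2) and (3) were computer calculations in [SW]; see [BCL, DFGK] for further study. Part (2) now also follows from Scott's cluster structure [Sc] and the general results on finite type cluster algebras in [AHL, JLS].

### What is new

* **Theorem 1 is reduced to a change of basis.** Existence, uniqueness and positivity of the parameters come out of one step, over any positive part. There is no inverse formula to guess, no comparison of path families, no initial-minor lemma and no separate injectivity proof.
* **Theorem 2(2) and (3) are proved without a computer or cluster algebra theory.** Five determinant identities give the refinement, and four linear relations account for all merged cones. I know of no earlier derivation by hand of the face numbers of $F_{3,7}$.

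Sections 2 and 3 use only linear algebra. Section 4 also uses invariance of domain, and the definition and basic properties of the fans with which Theorem 2(2) makes a comparison [FZ]. No result of [SW] is used. I do not reproduce the numerical tables of ray coordinates and inequalities in [SW].

Several ingredients are borrowed. Bases adapted to two flags are classical in total positivity; see for example [FG]. Section 3 is the standard Cartesian tree argument [Vu], and I claim no novelty for it. In Section 4, the quadratic functions are Scott's, the arrays follow the Auslander–Reiten quivers of [JKS], and the forms $U_\alpha$ are the tropical $u$-variables of [AHL].

## 2. Proof of Theorem 1

Give the horizontal edge entering vertex $(i,j)$ the weight $q_{ij}=x_{ij}x_{i+1,j}\cdots x_{kj}$, and give vertical edges weight $1$. This reproduces the path weights, and $x\mapsto q$ is an invertible monomial substitution.

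Let $v_1,\dots,v_k$ be the standard basis and put $w^k_i=(-1)^{k-i}v_i$. For $j>k$, *rescale and take partial sums*:
$$
w^j_i=q_{1j}w^{j-1}_1+\dots+q_{ij}w^{j-1}_i,\qquad v_j=w^j_k. \tag{1}
$$
If the weights are nonzero, each $w^j=(w^j_1,\dots,w^j_k)$ is a basis. The weights in column $j$ are then the coordinates of $v_j$ in the basis $w^{j-1}$.

We first check that (1) gives the map in the theorem.

**Lemma 3.** $\Delta_K(v_1,\dots,v_n)=P_K(x)$.

*Proof.* Regard source $i$ as the vertex $(i,k)$. Let $J\subseteq[j]$ and $I=\{i_1<\dots<i_r\}\subseteq[k]$, with $|J|+r=k$. We claim that
$$\det(v_J,w^j_{i_r},\dots,w^j_{i_1})$$
is the total weight of the disjoint families from the sources $[k]\setminus J$ to the sinks $J\setminus[k]$ and the vertices $(i,j)$, $i\in I$. The lemma is the case $j=n$, $I=\varnothing$.

For $j=k$, both sides vanish unless $I=[k]\setminus J$. In that case both equal $1$, because each $i\in I$ is preceded by exactly $k-i$ larger indices.

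Let $j>k$. Since $v_j=w^j_k$, we may treat sink $j$ as the vertex $(k,j)$; if both occur, both sides vanish. So assume $j\notin J$. Subtracting consecutive partial sums gives
$$
w^j_{i_r}\wedge\dots\wedge w^j_{i_1}
=\sum_{a_1\le i_1<a_2\le i_2<\dots<a_r\le i_r}q_{a_1j}\cdots q_{a_rj}\;w^{j-1}_{a_r}\wedge\dots\wedge w^{j-1}_{a_1}.
$$
The inequalities say exactly that the segments of column $j$ from row $a_s$ to row $i_s$ are disjoint. The claim follows by induction. ∎

The next lemma is Cramer's rule in the moving basis.

**Lemma 4.** For $i\le k<j$ there is a Laurent monomial $\mu_{ij}$ in the weights of the columns before $j$ such that, for every vector $u=\sum_a u_aw_a^{j-1}$,
$$
\det(v_1,\dots,v_{i-1},\;v_{j-k+i},\dots,v_{j-1},\;u)=\mu_{ij}\,u_i .
$$

*Proof.* Write $\doteq$ for equality up to sign and a Laurent monomial in the weights used so far. Since $w^j_a-w^j_{a-1}=q_{aj}w^{j-1}_a$ (with $w_0^j=0$), induction on $j$ gives
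$$
\begin{aligned}
w^j_1\wedge\dots\wedge w^j_i&\doteq w^{j-1}_1\wedge\dots\wedge w^{j-1}_i\doteq v_1\wedge\dots\wedge v_i,\\
w^j_i\wedge\dots\wedge w^j_k&\doteq w^{j-1}_{i+1}\wedge\dots\wedge w^{j-1}_k\wedge v_j\doteq v_{j-k+i}\wedge\dots\wedge v_j .
\end{aligned}
$$
Apply these with $j-1$ in place of $j$. Up to $\doteq$, they replace the first $k-1$ columns of our determinant by the vectors $w_a^{j-1}$ with $a\ne i$. So the determinant is $\doteq u_i\det(w^{j-1})\doteq u_i$. The sign is positive, by Lemma 3 applied to $u=v_j$. ∎

**Proof of (1).** By Lemma 3 the map lands in $Gr_{k,n}(\mathcal P)$. A point of $Gr_{k,n}(\mathcal P)$ has a unique matrix $M$ beginning with the identity, and all maximal minors of $M$ lie in $\mathcal P$.

Suppose that the weights before column $j$ lie in $\mathcal P$ and produce the first $j-1$ columns of $M$. Exactly one choice of weights in column $j$ produces the next column of $M$, namely its coordinates in the basis $w^{j-1}$. By Lemma 4 these are
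$$
q_{ij}=\Delta_{[1,i-1]\cup[j-k+i,j]}(M)/\mu_{ij}\in\mathcal P .
$$
By induction $M$ has exactly one preimage, given by Laurent monomials in the ratios $\Delta_K/\Delta_{[k]}$. ∎

**Proof of (2).** For $1\le a<n$, let $o_a$ be the outer variable between the boundary vertices $a$ and $a+1$. It occurs in the weight of a path from $i$ to $j$ exactly when $i\le a<j$. Its exponent in every term of $P_K$ is therefore
$$h_a(K)=\min(a,k)-|K\cap[a]|.$$
So multiplying $o_a$ by $\lambda$ acts on the Grassmannian by dividing the first $a$ columns by $\lambda$. These scalings and the scalars generate $\mathcal P^n$. Hence two points lie in the same orbit exactly when their inner variables agree. ∎

**Proof of (3).** Leading terms never cancel in $\mathcal R^+$. By (1) and the proof of (2), the valuations of positive Plücker vectors are therefore exactly the vectors
$$
p=c\mathbf 1+\sum_a\omega_ah_a+\Theta(\xi)
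$$
with $c,\omega,\xi$ rational. The vectors $\mathbf 1,h_1,\dots,h_{n-1}$ form a basis of $L$.

We have $c=p_{[k]}$, and the monomial inverse expresses $\omega$ and $\xi$ as linear functions of $p$. By continuity these formulas also hold for real $c,\omega,\xi$. In particular, the linear map $\Lambda:p\mapsto\xi$ kills $L$ and satisfies $\Lambda\Theta=\mathrm{id}$. Thus
$$L+\Theta(\mathbb R^d)=\{p:\ p-\Theta(\Lambda p)\in L\}$$
is closed, so it equals $\operatorname{Trop}^+Gr_{k,n}$. The map $\Lambda$ induces the required inverse. ∎

For later use, let $W$ be the subspace on which the linear functions $c$ and $\omega$ vanish. Then $\Theta(\mathbb R^d)\subseteq W$ and $W\cap L=0$.

## 3. Proof of Theorem 2(1)

Let $k=2$ and $m=n-2$. Number the inner coordinates $\xi_1,\dots,\xi_{m-1}$ from right to left, and put $y_a=\xi_1+\dots+\xi_{a-1}$ for $a\in[m]$. This identifies $\mathbb R^{m-1}$ with $\mathbb R^m/\mathbb R\mathbf 1$.

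A path from source $2$ has tropical weight $0$. A path from source $1$ that leaves the top row in column $a+2$ has tropical weight $y_a$. Hence
$$
\Theta_{1j}=0,\qquad \Theta_{ij}=\min(y_{i-1},\dots,y_{j-2})\quad(2\le i<j\le n).
$$
So a maximal cone of $F_{2,n}$ records where $y$ is smallest on each interval of $[m]$.

Label the $m$ internal vertices of a plane binary tree $T$ from left to right. The labelled descendants of $a$, including $a$, form an interval $I_a$. The maximal cones of the Stanley–Pitman fan are, by definition,
$$C_T=\{y:\ y_a\le y_b\text{ whenever $a$ is the parent of }b\}.$$

Let $y$ have distinct coordinates, and let $C$ be the maximal cone of $F_{2,n}$ containing it. Take the position of the smallest coordinate as root, and recurse on both sides. This gives a tree $T$ with $y\in C_T$, and every tree arises this way.

Each interval contains the lowest common ancestor of its elements. Throughout $C_T$, the minimum on the interval is attained at that ancestor, so $C_T\subseteq C$. Throughout $C$, the minimum on $I_a$ is attained at $a$, so $C\subseteq C_T$. The two fans are therefore equal.

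Finally,
$$y=y_{\rm root}\mathbf 1+\sum_{b\ne\rm root}(y_b-y_{{\rm parent}(b)})\mathbf 1_{I_b},$$
so $C_T$ is simplicial with rays $\mathbf 1_{I_b}$. Send each proper interval $[a,b]$ to the diagonal $\{a-1,b+1\}$ of the polygon with vertices $0,\dots,m+1$. This is the usual bijection from trees to triangulations, in which the root is the apex over the side $\{0,m+1\}$. So the cones correspond to the noncrossing sets of diagonals. ∎

## 4. Proof of Theorem 2(2) and (3)

Now let $k=3$ and $n\in\{6,7\}$, so that $d=4$ or $6$. Column indices are taken modulo $n$.

### 4.1. Determinant identities

Write $p_{abc}=\det(v_a,v_b,v_c)$ and $f_t=p_{t-1,t,t+1}$. Write $ab$ for $v_a\times v_b$, and put $\langle ab|cd|ef\rangle=\det(ab,cd,ef)$. We use two elementary formulas:
$$\langle ab|cd|ef\rangle=p_{abd}p_{cef}-p_{abc}p_{def},\tag{2}$$
$$|oac|\,|obd|=|oab|\,|ocd|+|oad|\,|obc|.\tag{3}$$
In (3), the letters are arbitrary vectors in three-space and the bars denote determinants.

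**The case $n=7$.** Define
$$A_t=p_{t-3,t-1,t},\quad B_t=p_{t,t+1,t+3},\quad Q_t=p_{t-2,t,t+2},\quad S_t=p_{t-3,t,t+3}.$$
These and the $f_t$ are the $35$ Plücker coordinates. Let $X_t$ and $C_t$ be the shifts by $t$ of $X_0=\langle12|34|56\rangle$ and $C_0=\langle61|23|45\rangle$. Then:

| Identity | Reason |
|---|---|
| $A_{-1}B_1=X_0+f_2f_5$ | (2) |
| $S_{-1}S_1=C_0+f_2f_5$ | (2), with the pairs in the order $45,61,23$ |
| $B_{-1}A_1=f_0Q_0+f_1f_6$ | (3) for $(o,a,b,c,d)=(v_0,v_1,v_2,v_5,v_6)$ |
| $X_0Q_2=C_1B_1+f_1f_3f_5$ | (3) for $(v_2,v_4,34\times56,v_0,v_1)$, and (2) |
| $C_{-1}C_1=X_0Q_0S_0+f_1f_3f_4f_6$ | (3) for $(34,56,50,02,12)$, and (2) |

The identities may be shifted. They may also be reflected by $v_a\mapsto-v_{-a}$, which negates subscripts and exchanges $A$ with $B$.

Name the nodes of $E_6$ so that $e,m,c,m',e'$ is a path and $s$ is attached to $c$. Define an array $z_{i,t}$ as follows.

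| $t\bmod 4$ | $e$ | $m$ | $c$ | $s$ | $m'$ | $e'$ |
|---|---|---|---|---|---|---|
| 0 | $A_t$ | | $C_t$ | | | $B_t$ |
| 1 | | $X_t$ | | $S_t$ | $Q_t$ | |
| 2 | $B_t$ | | $C_t$ | | | $A_t$ |
| 3 | | $Q_t$ | | $S_t$ | $X_t$ | |

The array is invariant under $t\mapsto t+14$ combined with exchanging the two long arms. We identify positions accordingly.

**The case $n=6$.** Give $D_4$ the centre $c$ and the leaves $j=0,2,4$. Put $z_{c,0}=X=\langle12|34|56\rangle$ and $z_{c,2}=p_{246}$. Let $z_{j,-1}$ and $z_{j,1}$ be the shifts by $j$ of $p_{356}$ and $p_{124}$. Extend the array by letting $t\mapsto t+4$ shift indices by $3$, and identify $t$ with $t+8$. With $X'=z_{c,4}$,
$$
\begin{aligned}
p_{356}p_{124}&=X+f_2f_5,& Xp_{246}&=p_{124}p_{346}p_{256}+f_1f_3f_5,\\
p_{124}p_{236}&=f_2p_{246}+f_1f_3,& p_{246}X'&=p_{236}p_{245}p_{146}+f_1f_3f_5 .
\end{aligned}\tag{4}
$$
The left identities are instances of (2) and (3). The upper right one is the fourth identity of the table with $v_0=v_6$, and the lower right one is its reflection.

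**Both cases.** The array has $16$ or $42$ entries. Each Plücker coordinate other than the $f_t$ occurs once, and the other $2$ or $14$ entries are *quadratic*. All entries are positive on the positive Grassmannian, by the upper right identity of (4) applied to six cyclically ordered columns.

Call the unoccupied positions *sites*, and let $V$ be the set of sites, so $|V|=16$ or $42$. Our identities say that at each site $\alpha=(i,t)$,
$$
z_{i,t-1}z_{i,t+1}=\varphi_\alpha\prod_{j\sim i}z_{j,t}+\psi_\alpha, \tag{5}
$$
where $\varphi_\alpha,\psi_\alpha$ are monomials in the $f$'s and $\sim$ denotes adjacency in the Dynkin diagram.

Let $Y_\alpha$ be the first term on the right of (5) divided by the second. Then
$$
Y_{i,t-1}Y_{i,t+1}=\prod_{j\sim i}(1+Y_{j,t}). \tag{6}
$$
Indeed, by (5) the ratio of the two sides is
$$\frac{\varphi_{i,t-1}\varphi_{i,t+1}\prod_{j\sim i}\psi_{j,t}}{\psi_{i,t-1}\psi_{i,t+1}}.$$
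For $n=6$, substituting from (4) gives $1$. For $n=7$, the ratio is a Laurent monomial in the $f$'s that is invariant under column scaling. The multidegrees of the $f$'s are linearly independent, since $1+\zeta+\zeta^2\neq0$ for every seventh root of unity $\zeta$. So the ratio is again $1$.

### 4.2. The refinement

We first recall the fan of [FZ]. A *solution* is a real array on the sites satisfying
$$
\eta_{i,t-1}+\eta_{i,t+1}=\sum_{j\sim i}\max(\eta_{j,t},0). \tag{7}
$$
Its $d$ values at times $0,1$ determine it. We regard these values as coordinates in the basis of simple roots; advancing time then applies the maps $\tau_\pm$ of [FZ] alternately.

For a site $\alpha=(i,t)$, let $\rho_\alpha$ be the solution that is $-1$ at $\alpha$ and $0$ at the other sites of times $t,t+1$. We use these facts from [FZ, Proposition 2.5, Theorem 1.10 and §3].

* The map $\alpha\mapsto\rho_\alpha$ is a bijection from $V$ to the set of positive roots and negative simple roots. In particular, $\rho_\alpha(\beta)\ge0$ for $\beta\ne\alpha$.
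* Call $\alpha,\beta$ *compatible* if $\rho_\alpha(\beta)\le0$. This relation is symmetric, and the pairwise compatible sets span a complete simplicial fan, the *cluster fan*.
* Its $f$-vector is $(16,66,100,50)$ for $D_4$ and $(42,399,1547,2856,2499,833)$ for $E_6$.

The cluster fan is the normal fan of the generalized associahedron [CFZ].

Compatible $\rho_\alpha$ never have opposite signs at a site, so their nonnegative combinations solve (7). Hence every solution has a unique expansion
$$
\eta=\sum_\alpha u_\alpha\rho_\alpha,\qquad u_\alpha=\max(-\eta_\alpha,0), \tag{8}
$$
with nonnegative coefficients and compatible support. (Compare Ringel's cluster-additive functions [Ri].)

Now evaluate our functions on the matrix (1), with outer variables $1$. For a polynomial $g$ that is positive on the positive orthant, let $[g](\xi)$ be the minimum of $\langle b,\xi\rangle$ over its monomials $x^b$. This function is concave. For generic $\xi$, the value $g(\varepsilon^{\xi})$ is asymptotic to a positive multiple of $\varepsilon^{[g](\xi)}$ as $\varepsilon\to0^+$. By continuity, $[gg']=[g]+[g']$ and $[g+g']=\min([g],[g'])$ everywhere. Extend the brackets to quotients.

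By (6), $\eta_\alpha(\xi)=-[Y_\alpha](\xi)$ is a solution. Let $u(\xi)\in\mathbb R^V$ be its coefficient vector in (8).

Collect all the values $[z](\xi)$ and $[f](\xi)$ in a vector $Z(\xi)\in\mathbb R^{|V|+n}$. Its Plücker part is $\Theta(\xi)$. Let $\widetilde L$ be the $n$-dimensional subspace given by column scaling, and let $\widetilde W$ consist of the vectors whose Plücker part lies in $W$. Then $Z(\xi)\in\widetilde W$ and $\widetilde W\cap\widetilde L=0$.

Each Laurent monomial in the $z$'s and $f$'s defines a linear form on $\mathbb R^{|V|+n}$. Let $U_\alpha$ be the form defined by
$$\frac{\varphi_\alpha\prod_{j\sim i}z_{j,t}}{z_{i,t-1}z_{i,t+1}}=\frac{Y_\alpha}{1+Y_\alpha}.$$
The linear map $U=(U_\alpha)$ kills $\widetilde L$, and $U(Z(\xi))=u(\xi)$.

**Lemma 5.** The map $\xi\mapsto\eta(\xi)$ is a bijection from $\mathbb R^d$ to the set of solutions.

*Proof.* Consider the vectors killed by $U$ and by the forms of the $d$ monomials $Y_\alpha$ at times $0,1$. The equations $U=0$ determine such a vector from $d+n$ coordinates: the $f$'s and the entries at times $0,1$. The $d$ monomials impose independent conditions on these coordinates:

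* For $n=7$ they are $C_0,\ C_0A_0,\ C_0B_0,\ X_1,\ Q_1,\ X_1Q_1S_1$, up to factors $f_t^{\pm1}$.
* For $n=6$ they are $X/(f_2f_5),\ X/(f_4f_1),\ X/(f_0f_3)$ and $p_{124}p_{346}p_{256}/(f_1f_3f_5)$.

So these vectors form a space of dimension at most $n$. It contains $\widetilde L$, and hence equals it.

If $\eta(\xi)=\eta(\xi')$, then $Z(\xi)-Z(\xi')\in\widetilde L\cap\widetilde W=0$, and applying $\Lambda$ to the Plücker parts gives $\xi=\xi'$. We thus have a continuous injection $\mathbb R^d\to\mathbb R^d$. Its image is open by invariance of domain, contains $0$, and is closed under positive scaling. So the map is onto. ∎

Let $\xi_\alpha$ be the preimage of $\rho_\alpha$, and identify sites with the basis vectors of $\mathbb R^V$. Then $U(Z(\xi_\alpha))=\alpha$. Hence $U$ is onto, its kernel is $\widetilde L$ by dimension, and **$U$ is injective on $\widetilde W$**. Comparing images under $U$, and then applying $\Lambda$, gives
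$$
Z(\xi)=\sum_\alpha u_\alpha(\xi)Z(\xi_\alpha),\qquad \xi=\sum_\alpha u_\alpha(\xi)\xi_\alpha .
$$
So the bijection $\eta\mapsto\xi$ is linear on each cone of the cluster fan. It carries that fan to an isomorphic fan $\Sigma$ with rays $\xi_\alpha$, and $Z$ is linear on each cone of $\Sigma$.

Conversely, on a domain of linearity of $Z$, the $u_\alpha$ are linear and nonnegative. Those not identically zero are all positive at an interior point, so their sites are compatible. The domain therefore lies in one cone of $\Sigma$.

Thus $\Sigma$ is exactly the refinement of $F_{3,n}$ by the quadratic entries. This proves Theorem 2(2), apart from the assertion about rays, which follows from Lemma 7 below.

### 4.3. Which cones merge

Write $i_t$ for the site $(i,t)$. For $E_6$, running (7) from the site of a given node gives the following values, listed by elapsed time. For example, $2c+e'$ means the value $2$ at $c$, the value $1$ at $e'$, and $0$ elsewhere.

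| Start | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| $e$ | $e$ | $m$ | $c$ | $s+m'$ | $c+e'$ | $m+m'$ |
| $m$ | $m$ | $e+c$ | $m+s+m'$ | $2c+e'$ | $m+s+2m'$ | $e+2c+e'$ |
| $s$ | $s$ | $c$ | $m+m'$ | $e+c+e'$ | $m+s+m'$ | $2c$ |
| $c$ | $c$ | $m+s+m'$ | $e+2c+e'$ | $2m+s+2m'$ | $e+3c+e'$ | $2m+2s+2m'$ |

The same values occur backwards in time, and the primed rows follow by symmetry. So the table lists all incompatible pairs.

Let $\nu=(i,t)$ be the position of a quadratic entry, and let $\delta_\nu\in\widetilde W$ be its coordinate vector. Put
$$r_\nu=-U(\delta_\nu)=i_{t-1}+i_{t+1}-\sum_{j\sim i}j_t .$$
There is at most one quadratic entry at each time, so we write $r_t$ and $\delta_t$. For $n=6$ we have $t\in\{0,4\}$, and we call $r_0$ and $r_4$ *special*.

For $n=7$ we have $t\in\mathbb Z/14$. The maps $t\mapsto t+2$ and $t\mapsto-t$, each combined with exchanging the arms, preserve compatibility and the quadratic positions. We call the following vectors, and their images under these symmetries, *special*:
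$$
\begin{aligned}
r_0&=c_{-1}+c_1-s_0-m_0-m'_0,\\
r_1&=m_0+m_2-c_1-e_1,\\
r_0+r_1&=c_{-1}+m_2-s_0-m'_0-e_1,\\
r_{-1}+r_0+r_1&=m'_{-2}+m_2-s_0-e_1-e'_{-1}.
\end{aligned}
$$
In both cases, a special vector has the form $\alpha+\beta-\sum_{\epsilon\in E}\epsilon$, and $\{\alpha,\beta\}$ is the only incompatible pair in its support.

**Lemma 6.** Let $r=\sum\gamma_tr_t$ with $\gamma\ge0$ and $\gamma\neq0$. Suppose each site with negative coefficient is compatible with every site in the support of $r$. Then $\gamma$ is a positive multiple of the coefficient vector of a special sum.

*Proof.* For $n=6$, the supports of $r_0$ and $r_4$ are disjoint, and the leaf sites at time $0$ are incompatible with $c_3$. So only one $\gamma_t$ is nonzero.

Let $n=7$. If $\gamma_t=0$ for all even $t$, then $c_t$ has coefficient $-\gamma_t$ for odd $t$. Distinct sites $c_t$ are incompatible, so only one $\gamma_t$ is nonzero.

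Otherwise we may assume $\gamma_0>0$. For even $t$, the coefficient of $s_t$ is $-\gamma_t$, and those of $m_t,m'_t$ are $\gamma_{t\pm1}-\gamma_t$ in some order. The site $s_0$ is negative. It is incompatible with $s_{\pm2}$, with $s_{\pm6}$, and with $m_t,m'_t$ for $t=\pm4,\pm6$. Hence $\gamma_t=0$ unless $t\in\{-1,0,1\}$, and
$$
r=\gamma_1(m_2-e_1)+\gamma_{-1}(m'_{-2}-e'_{-1})-\gamma_0s_0+(\gamma_0-\gamma_1)(c_1-m_0)+(\gamma_0-\gamma_{-1})(c_{-1}-m'_0).
$$
If $\gamma_1<\gamma_0$, then $m_0$ is negative, so $m_2$ is absent and $\gamma_1=0$. If $\gamma_1>\gamma_0$, then $c_1$ is negative, so $m'_{-2}$ and $c_{-1}$ are absent; this forces $\gamma_0=0$, a contradiction. Thus $\gamma_1\in\{0,\gamma_0\}$, and symmetrically $\gamma_{-1}\in\{0,\gamma_0\}$. ∎

Identify the cones of $\Sigma$ with compatible sets. For a special $r=\alpha+\beta-\sum_E\epsilon$, call $\sigma$ an *$r$-face* if $E\subseteq\sigma$ and both $\sigma\cup\{\alpha\}$ and $\sigma\cup\{\beta\}$ are compatible. Such a $\sigma$ contains neither $\alpha$ nor $\beta$. Let $\hat\sigma$ be the smallest cone of $F_{3,n}$ containing $\sigma$.

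**Lemma 7.** A cone $\sigma$ is an $r$-face for at most one special $r$. If it is one, then $\dim\hat\sigma=\dim\sigma+1$. Otherwise $\dim\hat\sigma=\dim\sigma$.

*Proof.* Let $\Gamma$ be the set of $\gamma\ge0$ such that $\sum\gamma_tr_t$ is nonnegative outside $\sigma$ and is supported on sites compatible with all of $\sigma$. This is a convex cone in an orthant. By Lemma 6 it contains only finitely many rays, so it is zero or a single ray. A special $r$ comes from $\Gamma$ exactly when $\sigma$ is an $r$-face. This proves uniqueness.

Take $\xi$ in the relative interior of $\sigma$, and hence of $\hat\sigma$. Let $\zeta$ be a small vector in the span of $\hat\sigma$. The Plücker part of $Z$ is linear on $\hat\sigma$ and the other coordinates are concave, so
$$2Z(\xi)-Z(\xi+\zeta)-Z(\xi-\zeta)=\sum\gamma_t\delta_t,\qquad\gamma\ge0.$$
Applying $U$ gives
$$u(\xi+\zeta)+u(\xi-\zeta)-2u(\xi)=\sum\gamma_tr_t .$$
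The supports of $u(\xi\pm\zeta)$ are compatible sets containing $\sigma$, so $\gamma\in\Gamma$. Outside $\sigma$ there is no cancellation on the left.

If $\Gamma=0$, it follows that $\xi+\zeta\in\sigma$, so $\dim\hat\sigma=\dim\sigma$. If $\sigma$ is an $r$-face, then $\xi+\zeta$ lies in the cone $\sigma\cup\{\alpha\}$ or the cone $\sigma\cup\{\beta\}$, so $\dim\hat\sigma\le\dim\sigma+1$.

In the latter case, write $r=\sum\gamma_tr_t$. Since $U$ is injective on $\widetilde W$,
$$Z(\xi_\alpha)+Z(\xi_\beta)-\sum_{\epsilon\in E}Z(\xi_\epsilon)=-\sum\gamma_t\delta_t,$$
and the right side has zero Plücker part. Applying $\Lambda$, and using the linearity of $\Theta$ on $\sigma$, gives
$$
\xi_\alpha+\xi_\beta=\sum_{\epsilon\in E}\xi_\epsilon\in\sigma,\qquad \Theta(\xi_\alpha)+\Theta(\xi_\beta)=\Theta(\xi_\alpha+\xi_\beta). \tag{9}
$$
So every monomial that is minimal at $\xi_\alpha+\xi_\beta$ is also minimal at $\xi_\alpha$. Hence $\xi_\alpha\in\hat\sigma$, and $\dim\hat\sigma=\dim\sigma+1$. ∎

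Every $r$-face has at least two elements. So every ray of $\Sigma$ is a ray of $F_{3,n}$, which completes Theorem 2(2).

### 4.4. Counting

Let $g_j$ be the total number of $r$-faces with $j$ elements. By Lemma 7, the relative interior of a $j$-dimensional cone of $F_{3,n}$ is partitioned into relatively open cones of $\Sigma$ of dimensions $j$ and $j-1$. By Euler characteristic, there is one more of the first kind than of the second. Writing $N_j$ for the number of $j$-dimensional cones, we obtain
$$
N_j(F_{3,n})=N_j(\Sigma)-g_j-g_{j-1}. \tag{10}
$$

**The case $n=6$.** The set $E\cup\{\alpha\}$ already has four elements, so $E$ is the only $r$-face. Thus $g_3=2$, the other $g_j$ vanish, and (10) gives $(16,66,98,48)$. By (9), the two merged cones are cones over bipyramids.

**The case $n=7$.** Let $H$ be the set of sites outside the support of $r$ that are compatible with all of that support. An $r$-face is the union of $E$ and a compatible subset of $H$. The compatibility table gives the following; recall that $e_7=e'_{-7}$.

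| $r$ | Images | $H$ | Incompatible pairs in $H$ | $r$-faces of sizes $2,3,4,5$ |
|---|---|---|---|---|
| $r_0$ | 7 | $e_{\pm1},e'_{\pm1}$ | $e_{-1}e_1$; $e'_{-1}e'_1$ | $0,1,4,4$ |
| $r_1$ | 7 | $s_0,s_2,m'_0,m'_2,e'_{-1},e'_1,e'_3$ | $s_0s_2$; the 5-cycle $m'_0,m'_2,e'_{-1},e'_1,e'_3$ | $1,7,15,10$ |
| $r_0+r_1$ | 14 | $e_{-3},e'_{\pm1}$ | $e'_{-1}e'_1$ | $0,1,3,2$ |
| $r_{-1}+r_0+r_1$ | 7 | $e_{-3},e'_3,e_7$ | $e_{-3}e'_3$ | $0,1,3,2$ |

Hence $(g_2,g_3,g_4,g_5)=(7,77,196,140)$, and (10) gives
$$(42,\ 392,\ 1463,\ 2583,\ 2163,\ 693).$$

It remains to group the $140$ erased walls, the $r$-faces of size five, into maximal cones. Each contains exactly one $s$-site, and crossing it changes no site of type $s$, $e$ or $e'$. By symmetry it suffices to treat the $20$ walls containing $s_0$. Four come from $r_0$, five from each of $r_{\pm1}$, two from each of $r_0+r_{\pm1}$, and two from $r_{-1}+r_0+r_1$.

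Sort these walls by their sets of $e$- and $e'$-sites. Seven sets occur once, and each gives a cone with seven rays. The other thirteen walls join maximal cones of $\Sigma$ into the chains below, where the common sites of types $s,e,e'$ are omitted.

| $e$- and $e'$-sites | Chain | Rays |
|---|---|---|
| $e_1,e'_{-1}$ | $c_{-1}m_0m'_{-2}\leftrightarrow c_{-1}m_0m'_0\leftrightarrow c_1m_0m'_0\leftrightarrow c_1m_2m'_0$ | 9 |
| $e_1,e'_1$, and the reflection | $c_{-1}m_0m'_0\leftrightarrow c_1m_0m'_0\leftrightarrow c_1m_2m'_0$ | 8 |
| $e_1,e'_1$, and the reflection | $c_1m_0m'_2\leftrightarrow c_1m_2m'_2$ | 7 |
| $e_1,e'_{-1},e'_3$, and the reflection | $m_0m'_{-2}\leftrightarrow m_0c_1\leftrightarrow m_2c_1$ | 8 |

Each of the seven $s$-sites thus gives nine cones with seven rays, four with eight, and one with nine. The totals are $63$, $28$ and $7$. The remaining $693-98=595$ maximal cones are simplicial. This proves Theorem 2(3). ∎

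**Remark.** The arXiv text of [SW] also says that all nonmaximal cones of $F_{3,7}$ are simplicial. That sentence is incorrect. By (9), the seven images of $r_1$ give three-dimensional cones with four rays. These seven squares also appear in the computation of [DFGK].
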